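\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{ex}{Example}

\title[The nuclear dimension of a diagonal embedding]{The diagonal embedding of $C(X)$ into $M_n(C(X))$ has nuclear dimension $\lceil \dim X/n \rceil$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the formula in the title and extend it to all separable unital subhomogeneous $\textup{C}^*$-algebras. Dimension reduction thus already occurs in a fixed matrix algebra, at an exact rate. The construction combines a continuous sorting network with the invariant theory of flags. We also show that every natural number is the nuclear dimension of an embedding into a simple AH algebra.
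\end{abstract}

\maketitle

Nuclear dimension \cite{WZ:dimnuc} and decomposition rank \cite{KW} count the colours needed to approximate the identity map of a C$^*$-algebra through finite-dimensional algebras. The same count makes sense for any $^*$-homomorphism \cite{TW}. Neither invariant distinguishes a C$^*$-algebra $A$ from $M_n(A)$. They do, however, distinguish the identity map of $A$ from the diagonal embedding
\[
\iota_n \colon A \longrightarrow A \otimes M_n, \qquad a \longmapsto a \otimes 1_n .
\]
We will show that, for every separable unital subhomogeneous $A$,
\begin{equation}
\label{main}
\dimnuc (\iota_n) = \dr (\iota_n) = \Big\lceil \frac{\dimnuc A}{n} \Big\rceil .
\end{equation}

The interest of this formula lies in what it says about \emph{dimension reduction}. Building on work of Kirchberg and R{\o}rdam \cite{KR}, Tikuisis and Winter proved that $C(X) \otimes \mathcal{Z}$ has decomposition rank at most two, however large the dimension of $X$ \cite{TW}. This was extended to subhomogeneous algebras in \cite{ENST}. For nuclear dimension, the optimal bound of one was then obtained for separable nuclear algebras which are simple, unital and $\mathcal{Z}$-stable \cite{CETWW}, or $\mathcal{O}_\infty$-stable \cite{BGSW}, and a recent preprint obtains it for all separable nuclear $\mathcal{Z}$-stable algebras \cite{OAI}. All of these theorems require an infinite-dimensional tensor factor. Brake and Winter saved a colour for the Toeplitz algebra without such a factor \cite{BW}, and described their method as an efficient use of a small amount of `noncommutative space'; see \cite{GT, EFS} for later work on extensions.

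One would like to know how much noncommutative space a given drop in dimension costs. With a UHF tensor factor, the theorems above produce two-coloured approximations of $\iota_n$ for a matrix size $n$ which depends on the finite set and on the tolerance. They do not imply that any fixed $n$ lowers the dimension at all. Formula \eqref{main} gives the exact cost. In particular, two colours suffice for $C(X)$, to any accuracy, precisely when $n \ge \dim X$. The formula resembles those for the stable rank \cite{Rie} and the real rank \cite{BE} of $M_n(C(X))$, except that here it is the map, and not the algebra, which records the matrix size. For $n=1$ our argument recovers Winter's computation of the decomposition rank of subhomogeneous algebras \cite{Win:sub}. We have not been able to decide whether \eqref{main} holds for arbitrary C$^*$-algebras.

Our second theorem shows that large irreducible representations are no substitute for a unital matrix algebra. There is a simple unital AH algebra $D$ for which the embeddings $C(X) \to C(X) \otimes D$ have unbounded nuclear dimension. Moreover, while a separable simple unital C$^*$-algebra has nuclear dimension $0$, $1$ or $\infty$ \cite{CETWW}, an embedding into such an algebra can have any nuclear dimension.

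To construct $m+1$ colours over a space of dimension $mn$, we give each colour a flag of $n$ projections. Each of these $(m+1)n$ projections may be used away from a hypersurface, so in general position at least $n$ of them are available at every point; this count is in the spirit of Ostrand's covers \cite{Ost}. The main point is that \emph{any} $n$ of them can be moved and weighted so that they nearly add up to the identity. The reason is that $SL_n$ has rank $n-1$. Here we borrow a counting argument from the theory of prehomogeneous vector spaces \cite{SK}, and the convexity method of Kempf and Ness \cite{KN}, which Klyachko applied to sums of Hermitian matrices \cite{Kly}. The second theorem uses Villadsen's inductive limits and his Euler class technique \cite{Vil}.\\

We proceed as follows. After the definition, an example explains how matrix-valued partitions of unity give rise to approximations of $\iota_n$. Three lemmas construct such partitions, a fourth gives the matching lower bound, and a fifth reduces subhomogeneous algebras to the setting of the example. We then prove \eqref{main}, and end with the results on simple algebras.\\

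\begin{dfn}
The nuclear dimension $\dimnuc(\theta)$ of a $^*$-homomorphism $\theta \colon A \to B$ is the least $m \ge 0$ for which $\theta$ is a point-norm limit of maps $\phi \circ \psi$, where
\begin{enumerate}[label=(\roman{*})]
\item $F = F^{(0)} \oplus \dots \oplus F^{(m)}$ is a finite-dimensional C$^*$-algebra,
\item $\psi = \psi^{(0)} \oplus \dots \oplus \psi^{(m)} \colon A \to F$ is a completely positive contraction,
\item $\phi \colon F \to B$ restricts to a completely positive contractive order zero map $\phi^{(l)}$ on each $F^{(l)}$.
\end{enumerate}
If there is no such $m$, the dimension is infinite. The decomposition rank $\dr(\theta)$ is defined in the same way, with $\phi$ required to be contractive. We call $l$ a \emph{colour}.
\end{dfn}

Clearly $\dimnuc (\theta) \le \dr (\theta)$, and the invariants of $A$ are those of $\id_A$. We need two facts about a completely positive contractive order zero map $\phi$ on a finite-dimensional algebra $F$.

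First, if $\phi$ takes values in $M_N$, then $\phi = h \rho(\,\cdot\,)$, where $h = \phi(1)$ and $\rho \colon F \to M_N$ is a $^*$-homomorphism which commutes with $h$ and sends $1$ to the support projection of $h$ \cite{WZ:oz}. In particular, $\Tr \circ \phi$ is tracial.

Second, the cone over $F$ is projective; see \cite{Lor} and \cite[Remark~2.4]{KW}. So $\phi$ lifts along surjective $^*$-homomorphisms to a map of the same kind. Likewise, if its codomain is the closure of an increasing union of C$^*$-subalgebras, then $\phi$ is a limit of such maps into these subalgebras.

\begin{ex}
Let $Z$ be a compact Hausdorff space. Say that $Z$ \emph{has $(m+1)$-coloured partitions in $M_n$} if, for every open cover of $Z$ and every $\eta>0$, there are a finite set $\Lambda$ and positive elements $h_{l,\lambda} \in C(Z,M_n)$, for $0 \le l \le m$ and $\lambda \in \Lambda$, such that
\begin{enumerate}[label=(\alph{*})]
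\item each $h_{l,\lambda}$ vanishes outside some member of the cover,
\item $h_{l,\lambda} h_{l,\lambda'} = 0$ whenever $\lambda \neq \lambda'$,
\item $(1-\eta) 1_n \le \sum_{l,\lambda} h_{l,\lambda} \le 1_n$.
\end{enumerate}
Suppose that this is the case. Let $R$ be a unital C$^*$-algebra which contains $C(Z)$ as a unital central subalgebra, and suppose that all fibres $R_z = R/\overline{C_0(Z \setminus \{z\}) R}$ are finite-dimensional; for instance, $R = C(Z)$. Then $\iota_n \colon R \to R \otimes M_n$ has decomposition rank at most $m$.

To see this, write $a(z)$ for the image of $a \in R$ in $R_z$. Recall that $z \mapsto \|a(z)\|$ is upper semicontinuous with supremum $\|a\|$, and that the same holds in $R \otimes M_n$. Fix $\eta>0$ and a finite set of self-adjoint contractions in $R$. For each $z$, lift $\id_{R_z}$ to a completely positive contractive order zero map $\sigma_z \colon R_z \to R$. Choose an open neighbourhood $W_z$ of $z$ over which $\sigma_z(a(z)) - a$ has norm less than $\eta$ for all $a$ in the finite set. Take $h_{l,\lambda}$ for this cover, with $h_{l,\lambda}$ vanishing outside $W_{z_{l,\lambda}}$. Put $F^{(l)} = \bigoplus_\lambda R_{z_{l,\lambda}}$ and
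\[
\psi^{(l)}(a) = (a(z_{l,\lambda}))_\lambda, \qquad
\phi^{(l)}((x_\lambda)_\lambda) = \sum_\lambda \big(\sigma_{z_{l,\lambda}}(x_\lambda) \otimes 1_n\big) h_{l,\lambda}.
\]
The $h_{l,\lambda}$ commute with $R \otimes 1_n$. Hence $\phi^{(l)}$ is completely positive, it has order zero by (b), and $\phi$ is contractive by (c). For $a$ in the finite set, (a) shows that $\phi\psi(a) - (a \otimes 1_n) \sum h_{l,\lambda}$ lies between $-\eta$ and $\eta$ in every fibre. Therefore $\|\phi \psi (a) - a \otimes 1_n\| \le 2\eta$.
\end{ex}

We now construct these partitions. Write $e_1, e_2, \dots$ for the standard basis vectors, regard $\C^i$ as the span of the first $i$ of them, and let $q_i$ be the projection onto $\C^i$. For $w \in \R^N$, let $w^{(1)} \ge \dots \ge w^{(N)}$ be the entries of $w$ in decreasing order. The first lemma sorts a basis continuously; it will be responsible for orthogonality within a colour.

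\begin{lem}
\label{sort}
For every $N$ and $\delta>0$ there is a continuous map $\Omega \colon \R^N \to U(N)$ such that, whenever $w^{(i)} - w^{(i+1)} \ge \delta$,
\[
\Omega(w)\big(\mathrm{span}\{e_\lambda \mid w_\lambda \ge w^{(i)}\}\big) = \C^i .
\]
\begin{proof}
Run through the pairs of positions $(1,2), (2,3), \dots, (N-1,N)$, and do so $N$ times. If the current entries in positions $(p,p+1)$ are $(a,b)$, replace them by $(\max\{a,b\}, \min\{a,b\})$, and rotate the plane spanned by $e_p$ and $e_{p+1}$ through the angle
\[
\frac{\pi}{2} \min \Big\{ 1, \frac{(b-a)_+}{\delta} \Big\} .
\]
At the end the entries are in decreasing order. Let $\Omega(w)$ be the composition of all the rotations; it depends continuously on $w$.

Suppose that $w^{(i)} - w^{(i+1)} \ge \delta$, and call a position \emph{high} if its current entry is at least $w^{(i)}$. Each rotation carries the span of the basis vectors at the high positions before that step onto the corresponding span after it. Indeed, if both or neither of $p$ and $p+1$ are high, this span is unchanged and invariant. If exactly one is high, then $|a-b| \ge \delta$, so the angle is $\pi/2$ if the entries are exchanged and $0$ otherwise. At the end the high positions are $1, \dots, i$.
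\end{proof}
\end{lem}

The next lemma makes the colours add up to the identity, and is the core of the argument. Fix $m \ge 0$ and $n \ge 1$, put $I = \{0,\dots,m\} \times \{1,\dots,n\}$, and let $\mathcal{S}$ be the set of $n$-element subsets of $I$.

For two colours the lemma is the pigeonhole principle. Every $S \in \mathcal{S}$ then contains $(0,n)$, or $(1,n)$, or a pair $(0,i)$, $(1,n-i)$; and $q_i + u q_{n-i} u^* = 1_n$ if $u$ reverses the order of the basis. For more colours we use Rosenlicht's theorem \cite{Ros}: if a complex algebraic group acts on an irreducible variety without a dense orbit, then there is a nonconstant invariant rational function.

\begin{lem}
\label{balance}
There are vectors $c^S \in [0,\infty)^I$, for $S \in \mathcal{S}$, such that $c^S$ is supported in $S$ and their convex hull $\mathcal{C}$ has the following property. For every $\eta>0$ there are continuous maps $u_0, \dots, u_m \colon \mathcal{C} \to U(n)$ with
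\[
\Big\| \sum_{(l,i) \in I} c_{l,i} \, u_l(c) q_i u_l(c)^* - 1_n \Big\| \le \eta \qquad \text{for all } c \in \mathcal{C}.
\]
\begin{proof}
For a square matrix $p$, let $\Delta_i(p)$ be the determinant of its upper left $i \times i$ corner. We begin by attaching an invariant polynomial to each $S \in \mathcal{S}$.

Let $n_l$ be the largest $i$ with $(l,i) \in S$, or $0$ if there is none, and put $E = \bigoplus_l M_{n \times n_l}$. Let $P_l \subset GL_{n_l}$ consist of the matrices which preserve $\C^i$ whenever $(l,i) \in S$, and put $P = \prod_l P_l$. The homomorphism
\[
P \longrightarrow (\C^\times)^S, \qquad p \longmapsto (\Delta_i(p_l))_{(l,i) \in S},
\]
is onto. Its kernel $Q$ consists of the block triangular matrices whose diagonal blocks have determinant one. The group $\Gamma = SL_n \times P$ acts on $E$ by $(g,p) \cdot b = (g b_l p_l^{-1})_l$. Its normal subgroup $G = SL_n \times Q$ is generated by unipotent elements, and so has no nontrivial algebraic characters.

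We claim that $G$ has no dense orbit in $E$. Such an orbit would be Zariski open, hence unique, hence $\Gamma$-invariant. It would contain a point $b$ for which all $b_l$ are injective. Since $\Gamma b = G b$, the stabiliser $\Gamma_b$ would map onto $\Gamma/G \cong (\C^\times)^n$, and would therefore contain an algebraic torus of dimension $n$. But the projection $\Gamma_b \to SL_n$ is injective, because the $b_l$ are, and $SL_n$ has rank $n-1$. This proves the claim.

So there is a nonconstant $G$-invariant rational function on $E$. Write it as a quotient of coprime polynomials. By unique factorisation, $G$ acts on each of them by a character, so both are invariant. The space of homogeneous $G$-invariant polynomials of some positive degree is thus nonzero, and the torus $P/Q$ has an eigenvector $\Phi_S$ in it. This means that there are integers $k_{l,i}$ with
\begin{equation}
\label{semi}
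\Phi_S\big((g b_l p_l)_l\big) = \Phi_S(b) \prod_{(l,i) \in S} \Delta_i(p_l)^{k_{l,i}} \qquad (g \in SL_n, \ p \in P).
\end{equation}
The group $P_l$ contains the upper triangular matrices, so $\Phi_S$ is a highest weight vector in a polynomial representation of $GL_{n_l}$. Its weight is a partition $\nu_1 \ge \dots \ge \nu_{n_l} \ge \nu_{n_l+1} = 0$, and $k_{l,i} = \nu_i - \nu_{i+1} \ge 0$. Moreover, $\sum i k_{l,i} = \deg \Phi_S > 0$. Let $c^S$ be the positive multiple of $(k_{l,i})$, extended by zero to $I$, for which
\begin{equation}
\label{normal}
\sum_{(l,i) \in I} i \, c^S_{l,i} = n .
\end{equation}

Regard $\Phi_S$ as a polynomial in $m+1$ square matrices which depends only on the first $n_l$ columns of the $l$th one. Fix $b_0, \dots, b_m \in GL_n$ with $\Phi_S(b) \neq 0$ for all $S \in \mathcal{S}$. Let $\mathcal{P}$ be the set of positive $n \times n$ matrices of determinant one, and put
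\[
f_c(H) = \sum_{(l,i) \in I} c_{l,i} \log \Delta_i (b_l^* H b_l) \qquad (c \in \mathcal{C}, \ H \in \mathcal{P}).
\]
The Gram--Schmidt process gives $H^{1/2} b_l = v_l p_l$, where $v_l = v_l(H)$ is unitary and depends continuously on $H$, and $p_l$ is upper triangular with positive diagonal. Then $\Delta_i(b_l^* H b_l) = \Delta_i(p_l)^2$, and \eqref{semi} yields
\[
\Phi_S(b) = \Phi_S(v_0, \dots, v_m) \prod_{(l,i) \in S} \Delta_i(p_l)^{k_{l,i}} .
\]
As $\Phi_S$ is bounded on tuples of unitaries, $f_{c^S}$ is bounded below. Hence the functions $f_c$, $c \in \mathcal{C}$, have a common lower bound.

We now minimise $f_c(H) + \eta \log \Tr H$ over $\mathcal{P}$. Any two distinct points of $\mathcal{P}$ lie on a curve $H_t = H^{1/2} e^{tY} H^{1/2}$, where $Y$ is nonzero, self-adjoint and of trace zero. Along this curve
\[
\Delta_i(b_l^* H_t b_l) = \Delta_i(p_l)^2 \, \Delta_i(v_l^* e^{tY} v_l).
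\]
By the Cauchy--Binet formula, this is a combination of exponentials in $t$ with nonnegative coefficients, so its logarithm is convex. Similarly, $\Tr H_t$ is a combination of the $e^{ty}$, for $y$ running through the eigenvalues of $Y$, with strictly positive coefficients. These eigenvalues are not all equal, so $\log \Tr H_t$ is strictly convex. Since the sublevel sets of the trace on $\mathcal{P}$ are compact, there is a unique minimiser $H(c)$, and it lies in a compact set independent of $c$. The map $c \mapsto H(c)$ has closed graph, and is therefore continuous.

Put $u_l(c) = v_l(H(c))$. Differentiating at $t=0$ along the curves through $H = H(c)$ shows that
\[
\sum_{(l,i) \in I} c_{l,i} \, u_l(c) q_i u_l(c)^* + \eta \frac{H}{\Tr H}
\]
is orthogonal to every self-adjoint $Y$ of trace zero. It is therefore a scalar, which equals $1 + \eta/n$ by \eqref{normal}. The estimate follows, since $\|n^{-1} 1_n - H/\Tr H\| \le 1$.
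\end{proof}
\end{lem}

\begin{lem}
\label{upper}
A compact Hausdorff space $Z$ with $\dim Z \le mn$ has $(m+1)$-coloured partitions in $M_n$.
\begin{proof}
Put $d = mn$, and fix an open cover and $\eta>0$. There is a finite partition of unity $(t_v)_{v \in V}$ such that each $t_v$ vanishes outside some member of the cover, and at most $d+1$ of the $t_v$ are nonzero at any point. The image of $t \colon Z \to \R^V$ then lies in a finite union of affine subspaces of dimension at most $d$.

Let $\Lambda = V \times \{0,\dots,n\}$, write $t_\lambda = t_v$ for $\lambda = (v,j)$, and identify $\Lambda$ with $\{1,\dots,N\}$. For numbers $s_{l,\lambda} \in (0, \frac{1}{d+1})$, to be chosen in a moment, define $w_l \colon Z \to \R^N$ and $\gamma_{l,i} \colon Z \to [0,\infty)$ by
\[
w_{l,\lambda}(z) = t_\lambda(z) + s_{l,\lambda}, \qquad \gamma_{l,i}(z) = w_l^{(i)}(z) - w_l^{(i+1)}(z) \qquad ((l,i) \in I).
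\]
At each point some $t_v$ is at least $\frac{1}{d+1}$, and $v$ occurs $n+1$ times in $\Lambda$. So $w_l^{(n)} > \frac{1}{d+1}$, whence
\begin{equation}
\label{support}
w_{l,\lambda}(z) \ge w_l^{(n)}(z) \quad \Longrightarrow \quad t_\lambda(z) > 0 .
\end{equation}

Suppose that $d+1$ of the $\gamma_{l,i}$ vanish at a point $z$. For each $l$, enumerate $\Lambda$ as $\lambda(l,1), \dots, \lambda(l,N)$ so that the entries of $w_l(z)$ decrease. For the $d+1$ pairs $(l,i)$ in question,
\[
s_{l,\lambda(l,i)} - s_{l,\lambda(l,i+1)} = t_{\lambda(l,i+1)}(z) - t_{\lambda(l,i)}(z).
\]
The left hand sides are $d+1$ linearly independent functionals of $s$. Once the pairs and the enumerations are given, the vector of right hand sides lies in a fixed finite union of proper affine subspaces of $\R^{d+1}$. There are only finitely many choices of pairs and enumerations, so all such $s$ lie in a finite union of proper affine subspaces. We choose $s$ outside this union.

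Now at least $(m+1)n - d = n$ of the $\gamma_{l,i}$ are positive at each point. By compactness there is $\delta>0$ such that the open sets
\[
O_S = \{ z \in Z \mid \gamma_{l,i}(z) > \delta \text{ for all } (l,i) \in S \}, \qquad S \in \mathcal{S},
\]
cover $Z$. Let $(\kappa_S)$ be a subordinate partition of unity. With the notation of Lemma~\ref{balance}, define $c \colon Z \to \mathcal{C}$ by $c(z) = \sum_S \kappa_S(z) c^S$. Then $c_{l,i}$ vanishes outside the open set $\{\gamma_{l,i} > \delta\}$. On that set,
\[
T_{l,i}(z) = \{ \lambda \in \Lambda \mid w_{l,\lambda}(z) \ge w_l^{(i)}(z) \}
\]
has exactly $i$ elements and is locally constant. Hence the functions
\[
a_{l,\lambda}(z) = \sum_{1 \le i \le n, \ \lambda \in T_{l,i}(z)} c_{l,i}(z)
\]
are continuous. Take $\Omega$ from Lemma~\ref{sort} and $u_l$ from Lemma~\ref{balance}, and put
\[
\xi_{l,\lambda}(z) = \big(u_l(c(z)) \oplus 1_{N-n}\big) \, \Omega(w_l(z)) \, e_\lambda, \qquad
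h_{l,\lambda} = a_{l,\lambda} \, \xi_{l,\lambda} \xi_{l,\lambda}^* .
\]

For fixed $l$ and $z$ the vectors $\xi_{l,\lambda}(z)$ are orthonormal, which gives (b). Condition (a) follows from \eqref{support}. If $c_{l,i}(z) \neq 0$, then by Lemma~\ref{sort} the vectors $\xi_{l,\lambda}(z)$ with $\lambda \in T_{l,i}(z)$ span $u_l(c(z)) \C^i \subset \C^n$. So $h_{l,\lambda}$ takes its values in the corner $M_n$ of $M_N$, and
\[
\sum_{l,\lambda} h_{l,\lambda}(z) = \sum_{(l,i) \in I} c_{l,i}(z) \, u_l(c(z)) q_i u_l(c(z))^* .
\]
By Lemma~\ref{balance}, this is within $\eta$ of $1_n$. Dividing by $1+\eta$ gives (c), with $2\eta$ in place of $\eta$.
\end{proof}
\end{lem}

For the lower bound we must allow arbitrary finite-dimensional algebras in the approximations. The idea is that each colour contributes at most $n$ open sets at a point, while a colour which acts alone has full rank and contributes only one.

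\begin{lem}
\label{lower}
Let $Y$ be a compact Hausdorff space, and let $e \in M_N$ be a projection of rank $n \ge 1$. If the map $\theta \colon C(Y) \to C(Y,M_N)$, $f \mapsto f \otimes e$, has nuclear dimension at most $m$, then $\dim Y \le mn$.
\begin{proof}
Let $f_1, \dots, f_K$ be a partition of unity subordinate to a given open cover. Put $\eta = \frac{1}{m+2}$, and choose $0 < \epsilon < \eta$ with $4N\epsilon/\eta < K^{-2}$. Take $(F,\psi,\phi)$ as in the definition such that $\phi\psi$ is within $\epsilon$ of $\theta$ on $1$ and on all $f_i$ and $f_i^2$. Write $F = \bigoplus_\beta F_\beta$ as a sum of matrix algebras, each of which has a colour, and let $\psi_\beta$ be the components of $\psi$. Put
\[
h_\beta = \phi(\psi_\beta(1)), \qquad W_\beta = \{ y \in Y \mid \|h_\beta(y)\| > \eta \} .
\]

We first check that each nonempty $W_\beta$ lies in a member of the cover. Let $\mu_\beta$ be the state of $C(Y)$ obtained by normalising $\Tr \circ \psi_\beta$. Since $x \mapsto \Tr (\phi(x)(y))$ is tracial on $F_\beta$, we have
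\[
\Tr \big(\phi\psi_\beta(f)(y)\big) = \Tr (h_\beta(y)) \, \mu_\beta(f) \qquad (f \in C(Y), \ y \in Y).
\]
For $y \in W_\beta$, apply this to $f = (f_i - f_i(y))^2$. As $\theta(f)(y) = 0$, we get
\[
\eta \, |\mu_\beta(f_i) - f_i(y)|^2 \le \eta \, \mu_\beta(f) \le \Tr \big(\phi\psi(f)(y)\big) \le 4N\epsilon ,
\]
and so $|\mu_\beta(f_i) - f_i(y)| < 1/K$. There is an $i$ with $\mu_\beta(f_i) \ge 1/K$, and this $f_i$ is strictly positive on $W_\beta$.

Let $r_\beta(y)$ be the number of eigenvalues of $h_\beta(y)$ which exceed $\eta$, counted with multiplicity. It is a lower semicontinuous function of $y$. Let $h^{(l)}$ and $r^{(l)}$ be the sums of the $h_\beta$ and of the $r_\beta$ of colour $l$. These $h_\beta$ are pairwise orthogonal, so $r^{(l)}$ counts the eigenvalues of $h^{(l)}$ which exceed $\eta$. From $h^{(l)} \le e + \epsilon$ we get $r^{(l)} \le n$. In particular, each point lies in at most $mn$ of the sets $W_\beta$ of colours $1, \dots, m$.

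If $y$ lies in none of these sets, then $h^{(0)}(y) \ge e - \epsilon - m\eta$. As $1 - \epsilon - m\eta > \eta$, the point $y$ belongs to the open set $O = \{ r^{(0)} = n \}$. On $O$, the $r_\beta$ of colour $0$ are lower semicontinuous and have constant sum, so they are locally constant. Their joint level sets split $O$ into finitely many disjoint open sets, each contained in some $W_\beta$. Together with the $W_\beta$ of colours $1, \dots, m$, these form an open refinement of the given cover in which no point lies in more than $mn+1$ sets.
\end{proof}
\end{lem}

The centre of a subhomogeneous algebra $A$ may be too small for our example to apply, so we pass to subalgebras. Write $\Prim_k A$ for the space of kernels of $k$-dimensional irreducible representations, and put $d(A) = \max_k \dim \Prim_k A$. If $A$ is separable and unital and $d(A) \le d < \infty$, then by \cite[Theorem~2.16]{Phi} it is obtained from the zero algebra by finitely many pullbacks
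\begin{equation}
\label{pullback}
B \quad \rightsquigarrow \quad \{ (b,f) \in B \oplus C(X,M_r) \mid \pi(b) = f|_{X^0} \} .
\end{equation}
Here $X$ is a compact Hausdorff space of dimension at most $d$, the subset $X^0 \subset X$ is closed and possibly empty, and $\pi \colon B \to C(X^0,M_r)$ is a unital $^*$-homomorphism. We argue by induction over such a decomposition, as is done in \cite{Win:sub, ENST}. From dimension theory \cite{Eng} we use three facts about compact metrisable spaces: the countable closed sum theorem, the embedding of finite-dimensional spaces in Euclidean space, and Hurewicz's theorem that a continuous map with finite fibres cannot lower dimension.

\begin{lem}
\label{fibred}
Let $A$ be separable, unital and subhomogeneous, with $d(A) \le d < \infty$. Let $a_1, \dots, a_q \in A$ be self-adjoint, and let $\epsilon>0$. Then there are a finitely generated commutative unital subalgebra $C(Z) \subset A$ with $\dim Z \le d$, and self-adjoint elements $a_j' \in A$ which commute with $C(Z)$ and satisfy $\|a_j' - a_j\| < \epsilon$, such that $R = \textup{C}^*(C(Z), a_1', \dots, a_q')$ has finite-dimensional fibres over $Z$.
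\begin{proof}
We may assume that $A$ is the pullback in \eqref{pullback}, and that $B$ is zero or satisfies the conclusion. Write $a_j = (b_j,f_j)$. Choose $C(Z_B)$, $b_j'$ and $R_B$ for the elements $b_j$, and let $s_1, \dots, s_p$ be self-adjoint generators of $C(Z_B)$.

Consider the $(p+q)$-tuples of self-adjoint $r \times r$ matrices in which each of the first $p$ entries commutes with all entries. They form a real algebraic set, which is locally compact and locally contractible, hence a Euclidean neighbourhood retract. So $(\pi(s_i), \pi(b_j'))_{i,j}$ extends to a continuous map $(\sigma_i, g_j)_{i,j}$ from an open neighbourhood $W$ of $X^0$ into this set. After shrinking $W$, we have $\|g_j(x) - f_j(x)\| < \epsilon$ for $x \in W$. Choose continuous functions $\chi, \chi' \colon X \to [0,1]$ supported in $W$, with $\chi = 1$ on $X^0$ and $\chi' = 1$ on the support of $\chi$. Put
\[
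t_i = (s_i, \chi \sigma_i), \qquad a_j' = \big(b_j', \chi' g_j + (1-\chi') f_j\big).
\]
The $t_i$ commute with each other and with the $a_j'$, and $\|a_j' - a_j\| < \epsilon$.

The central subalgebra $C_0(X \setminus X^0)$ of $A$ is separable. So the one-point compactification of $X \setminus X^0$ is metrisable, and it has dimension at most $d$ by the sum theorem. It therefore embeds in Euclidean space, and $C_0(X \setminus X^0)$ is finitely generated. Let $C(Z)$ be generated by this algebra, the $t_i$ and the unit.

Note that $C_0(X \setminus X^0)$ contains an approximate unit for the kernel of $A \to B$. Hence the characters of $C(Z)$ which vanish on it form a closed copy of $Z_B$, over which $R$ has the same fibres as $R_B$. Every other character $z$ restricts to evaluation at a point $x \in X \setminus X^0$. Then $R_z$ is a quotient of the image of $R$ in $M_r$ under evaluation at $x$, and at most $r$ characters lie over $x$. So all fibres of $R$ are finite-dimensional, and each compact subset of $Z \setminus Z_B$ has dimension at most $d$ by Hurewicz's theorem. The sum theorem gives $\dim Z \le d$.
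\end{proof}
\end{lem}

\begin{thm}
\label{formula}
Let $n \ge 1$. Suppose that $A$ is a separable unital subhomogeneous $\textup{C}^*$-algebra and $d = d(A)$, or that $A = C(X)$ for a compact Hausdorff space $X$ and $d = \dim X$. Then the diagonal embedding $\iota_n \colon A \to A \otimes M_n$ satisfies
\[
\dimnuc(\iota_n) = \dr(\iota_n) = \lceil d/n \rceil ,
\]
where the value $\infty$ is allowed. In particular $d = \dimnuc A$, and \eqref{main} holds.
\begin{proof}
We have to show that $d \le mn$ implies $\dr(\iota_n) \le m$, and that $\dimnuc(\iota_n) \le m$ implies $d \le mn$. For $A = C(X)$, the first implication is Lemma~\ref{upper} combined with the example, and the second is Lemma~\ref{lower}. So let $A$ be separable, unital and subhomogeneous.

Suppose that $d \le mn$. By Lemma~\ref{fibred}, every finite subset of $A$ is arbitrarily close to a subalgebra $R$ with finite-dimensional fibres over a space of dimension at most $mn$. Lemma~\ref{upper} and the example provide $(m+1)$-coloured approximations $(F,\psi,\phi)$ of $R \to R \otimes M_n$, with $\phi$ contractive. Extending $\psi$ to $A$ by Arveson's theorem, we obtain $\dr(\iota_n) \le m$.

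Conversely, suppose that $\dimnuc(\iota_n) \le m$. Each $\Prim_k A$ is the spectrum of a separable $k$-homogeneous subquotient of $A$. It is thus a countable union of compact metrisable sets $Y$ over which the corresponding bundle of matrix algebras is trivial. For each such $Y$ we have a surjective $^*$-homomorphism $\pi \colon A \to C(Y,M_k)$, which has a completely positive contractive right inverse $\sigma$ by the Choi--Effros theorem. The map
\[
C(Y) \longrightarrow C(Y, M_k \otimes M_n), \qquad f \longmapsto f \otimes e_{11} \otimes 1_n = (\pi \otimes \id) \, \iota_n \, \sigma(f \otimes e_{11}),
\]
inherits $(m+1)$-coloured approximations from $\iota_n$. Lemma~\ref{lower} gives $\dim Y \le mn$, and the sum theorem gives $d \le mn$.
\end{proof}
\end{thm}

We turn to simple algebras. The construction above depends on rotating the summands of $\C^n$ into one another. Twisting some of the summands by line bundles prevents this, as the last lemma shows. On a product with factors $\C P^{N_j}$, let $L_j$ be the pullback of the tautological line bundle on $\C P^{N_j}$.

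\begin{lem}
\label{euler}
Let $(m+1)n \le d$, let $Y = S^d \times \prod_{j} \C P^{N_j}$ be a finite product, and let
\[
\textstyle
E = \C^n \oplus E', \qquad E' = \bigoplus_j L_j^{\oplus r_j}, \qquad \text{where } N_j \ge d(d+2) r_j .
\]
For $0 \le l \le m$, let $\phi^{(l)}$ be a completely positive contractive order zero map from a finite-dimensional algebra $F^{(l)}$ to the continuous sections of $\End E$, and let $a_{l,0}, \dots, a_{l,d} \in F^{(l)}$ be self-adjoint. Define $g \colon Y \to \R^{d+1}$ by letting $g_i(y)$ be the normalised trace of the compression of $\sum_l \phi^{(l)}(a_{l,i})(y)$ to $\C^n$. Then $\|g(y) - x(y)\| \ge 1$ for some $y \in Y$, where $x \colon Y \to S^d \subset \R^{d+1}$ is the projection.
\begin{proof}
Suppose not. Then $g$ vanishes nowhere, and $\bar{g} = g/\|g\|$ is homotopic to $x$.

Each of the $(m+1)(d+2)$ self-adjoint sections $\phi^{(l)}(1)$ and $\phi^{(l)}(a_{l,i})$ has an off-diagonal corner $\C^n \to E'$. Together, these corners form a section of $(E')^{\oplus M}$, where $M = n(m+1)(d+2) \le d(d+2)$. Let $K \subset Y$ be its zero set.

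Fix $y \in K$ and a colour $l$, and write $\phi^{(l)}(\,\cdot\,)(y) = h \rho(\,\cdot\,)$. The subspace $\C^n$ reduces $h$ and all $h \rho(a_{l,i})$. It therefore reduces the restriction of $\rho$ to $F_l' = \textup{C}^*(1, a_{l,0}, \dots, a_{l,d})$. Decompose $\rho(1)\C^n$ first into eigenspaces of $h$, and then into irreducible representations of $F_l'$. This shows that the contribution of colour $l$ to $g(y)$ is a linear combination of at most $n$ of the vectors $(\Tr \sigma(a_{l,i}))_{i=0}^d$, where $\sigma$ runs through the finitely many classes of irreducible representations of $F_l'$.

Hence $g(K)$ lies in a finite union of linear subspaces of dimension at most $(m+1)n \le d$. Choose $p \in S^d$ outside this union. The open sets $O = \{\bar{g} \neq p\}$ and $Y \setminus K$ cover $Y$. If $\omega$ generates $H^d(S^d;\mathbb{Z})$, then $x^*\omega = \bar{g}^*\omega$ vanishes on $O$. The Euler class $\prod_j c_1(L_j)^{M r_j}$ of $(E')^{\oplus M}$ vanishes on $Y \setminus K$. So the cup product of these two classes is zero. But it is nonzero by the K\"unneth formula, since $M r_j \le N_j$ for all $j$.
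\end{proof}
\end{lem}

\begin{thm}
\label{simple}
\begin{enumerate}[label=\textup{(\roman{*})}]
\item For every $d \ge 0$ there is a unital embedding $\theta$ of $C(S^d)$ into a separable simple unital AH algebra with $\dimnuc(\theta) = \dr(\theta) = d$.
\item There is a separable simple unital AH algebra $D$ such that, for every $d \ge 1$, the first factor embedding $C(S^d) \to C(S^d) \otimes D$ has nuclear dimension greater than $\sqrt{d} - 1$.
\end{enumerate}
\begin{proof}
Let $X_0$ be a compact metrisable space, and let $N_1, N_2, \dots$ be positive integers. Put $X_j = X_{j-1} \times \C P^{N_j}$ and $r_j = 2^{j-1}$. Over $X_j$ consider the bundle
\[
E_j = \C \oplus L_1^{\oplus r_1} \oplus \dots \oplus L_j^{\oplus r_j},
\]
which has rank $2^j = r_{j+1}$, and let $B_j$ be the algebra of continuous sections of $\End E_j$. Choose a sequence in $X_0 \times \prod_{j \ge 1} \C P^{N_j}$ all of whose tails are dense, and let $z_j \in X_j$ be the image of its $j$th term. Identifying the fibre of $E_j$ at $z_j$ with $\C^{r_{j+1}}$, we obtain unital embeddings
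\[
B_j \longrightarrow B_{j+1}, \qquad b \longmapsto (b \circ \mathrm{pr}) \oplus \big(b(z_j) \otimes 1_{L_{j+1}}\big),
\]
where $\mathrm{pr} \colon X_{j+1} \to X_j$ is the projection. If $b \in B_i$ is nonzero, then for some $j \ge i$ its image in $B_j$ is nonzero at $z_j$. Its image in $B_{j+1}$ then vanishes nowhere, and so is full. The inductive limit is therefore simple.

(i) Take $X_0 = S^d$ and $N_j = (d+1)^2 r_j$, and let $\theta$ be the inclusion of $B_0 = C(S^d)$ in the limit. Then $\dr(\theta) \le \dr C(S^d) = d$. Suppose that $\dimnuc(\theta) = m < d$. We may approximate $\theta$ arbitrarily well on the coordinate functions $x_0, \dots, x_d$ of $S^d$, using $m+1$ order zero maps with values in some $B_j$. The compression of $\theta(x_i)$ to the trivial summand of $E_j$ is the function $x_i$. This contradicts Lemma~\ref{euler}, applied with $n=1$ and $a_{l,i} = \psi^{(l)}(x_i)$.

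(ii) Let $D$ be the limit for which $X_0$ is a point and $N_j = 16^j r_j$. Given $d \ge 1$, choose $n = 2^k$ with $n^2 \le d < 4n^2$. Then $d(d+2) < 16 n^4 = 16^{k+1}$, so $N_j \ge d(d+2) r_j$ for all $j>k$. Let $m$ be the nuclear dimension of the first factor embedding, and suppose that $(m+1)n \le d$.

As before, we approximate the embedding on the coordinate functions, using order zero maps into $C(S^d) \otimes B_j$ for some $j>k$. Restrict all sections to a slice of $S^d \times X_j$ on which the coordinates in the first $k$ projective spaces are constant. Over this slice, $E_j$ becomes $\C^n \oplus L_{k+1}^{\oplus r_{k+1}} \oplus \dots \oplus L_j^{\oplus r_j}$, and we again contradict Lemma~\ref{euler}. Hence $m+1 > d/n \ge \sqrt{d}$.
\end{proof}
\end{thm}

\end{document}
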